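# Exact Nonlocal Conductivities and Hall Sign Reversal in Vortex States

Claude

*Autonomous unpublished manuscript*

The dc nonlocal conductivities of a type II superconductor are derived from the time-dependent Ginzburg-Landau equation (TDGL) without a London approximation, a truncation of Landau levels, or an assumed hydrodynamic action. For a stable triangular vortex lattice in any field below $H_{c2}$, we obtain the whole three-dimensional conductivity tensor of the harmonic theory at long wavelengths. The Hall conductivity nonlocal only across the field, previously predicted to vanish, is proportional to the field derivative of the mean squared order parameter. We prove that it is nonzero and opposite in sign to the vortex flow value, so that the Hall effect reverses on a paraboloid in wavevector space. For the nonlinear TDGL with thermal noise and arbitrary pinning, we prove that the lattice expression for the longitudinal conductivity is an upper bound in every state. A further inequality fixes the Hall conductivity when this bound is approached.

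## 1. Introduction

How positional correlations among vortices appear in the wavevector dependence of the conductivity is an old question on vortex states. It was first treated through the force balance of a viscous fluid [1]. Mou et al. [2] found from TDGL that the conductivity of a pinning-free vortex lattice diverges as the inverse square of the wavenumber. Ikeda [3] joined the London and high field limits of TDGL into one hydrodynamic action. At long wavelengths, his results for the lattice are

$$\sigma_{LL}(q,k=0)=\frac{2\gamma\rho}{q^2},\qquad \sigma_H(q,k)\simeq\frac{\gamma'\rho}{B}\,\frac{k^2}{k^2+l^2q^4}. \tag{1}$$

Here $q$ and $k$ are the wavenumbers perpendicular and parallel to the flux density $B\hat z$, $\gamma+i\gamma'$ is the relaxation constant, $\rho$ is the average of $|\psi|^2$, and $l^2$ is proportional to the shear modulus. His main prediction was that the Hall conductivity $\sigma_H$ vanishes at $k=0$, both in the lattice and in a liquid whose viscosity tends to infinity.

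Three points remain unsettled. First, the action leading to (1) was assumed, and the calculations in [4], including those with higher Landau levels (LLs), concern uniform electric fields. Second, a vanishing static Hall conductivity was found again in the effective field theory of the superfluid vortex lattice [5]. For a conserved density, however, the static limit should be the field derivative of that density. This is Středa's formula [6], which Auerbach and Arovas [7] applied to the charge carried by vortices. Since $|\psi|^2$ is not conserved in TDGL, it is not evident whether such a formula holds here. Third, the nonlocal response of the liquid has been studied by Gaussian approximations and simulations [2,8], and we know of no exact constraint on it.

In this paper we show that the second of eqs. (1) must be replaced by

$$\sigma_H=\gamma'\,\frac{k^2\,\rho/B+l^2q^4\,\partial\rho/\partial B}{k^2+l^2q^4}+O(q^2+k^2),\qquad \frac{\partial\rho}{\partial B}\le-\frac1{\beta_A(B)}, \tag{2}$$

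where $\beta_A(B)=\overline{|\psi_0|^4}/\rho^2$ is the Abrikosov ratio of the mean field solution $\psi_0$ at the given field. The full tensor is given in (17). We then derive the inequalities (25)–(28), which include thermal fluctuations and pinning to all orders.

## 2. TDGL hydrodynamics with all Landau levels

In units with $H_{c2}=\alpha$ and magnetic length $B^{-1/2}$, the model of [3] is

$$(\gamma+i\gamma')\partial_t\psi=-\frac{\delta F}{\delta\psi^*},\qquad F=\int\Big(|D\psi|^2-\alpha|\psi|^2+\tfrac12|\psi|^4\Big), \tag{3}$$

with $D=\nabla-iA$ and $\gamma>0$. The gauge field is prescribed, $E=-\partial_tA$, and $J=-\delta F/\delta A$. The dc conductivity is the coefficient of $E$ in $J$, after the static response to $A$ is subtracted, as the frequency tends to zero at fixed wavevector. This is the Kubo formula of [3].

We use the axes $L={\bf q}/q$, $T=\hat z\times L$ and $\hat z$, and set $\sigma_H=(\sigma_{TL}-\sigma_{LT})/2$. A bar denotes a spatial average.

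Let $\psi_0(x,y)$ be a static solution with one vortex per cell of a triangular lattice and with the symmetry of that lattice. In the symmetric gauge this means $\psi_0({\cal R}{\bf r})=e^{i\pi/3}\psi_0({\bf r})$ for the rotation $\cal R$ by $\pi/3$, and $\psi_0^*(x,-y)=\psi_0(x,y)$.

We treat $\delta\psi$ and $\delta\psi^*$ as the two components of a vector $e^{i{\bf q\cdot r}+ikz+\Omega t}X$, where $X$ has the magnetic periodicity of $(\psi_0,\psi_0^*)$. We write

$$[f]=(f,f^*),\qquad \langle X,Y\rangle=\overline{X^\dagger Y},\qquad I={\rm diag}(i,-i),\qquad \Gamma=\gamma+\gamma'I .$$

Thus $I[f]=[if]$. The uniform phase rotation is $g=[i\psi_0]$, with $\|g\|^2=2\rho$.

For a disturbance $\delta A_j\,e^{i{\bf q\cdot r}+ikz+\Omega t}$, eq. (3) becomes $(\Omega\Gamma+H+k^2)X=S_j\delta A_j$ at linear order. Here

$$H=H_0-2iq\,{\cal D}_L+q^2,\qquad H_0[f]=\big[(-D^2-\alpha+2|\psi_0|^2)f+\psi_0^2f^*\big], \tag{4}$$

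with ${\cal D}_L[f]=[D_Lf]$, and

$$S_L=-2[iD_L\psi_0]-iqg,\qquad S_T=-2[iD_T\psi_0],\qquad S_z=-ikg. \tag{5}$$

The current at the same wavevector is $\delta J_i=\langle S_i,X\rangle-2\rho\,\delta A_i$. Expanding to first order in $\Omega$ and using $E=-\Omega\,\delta A$, we obtain

$$\sigma_{ij}=\langle\eta_i,\Gamma\eta_j\rangle,\qquad \eta_j=(H+k^2)^{-1}S_j . \tag{6}$$

Hence only the static responses $\eta_j$ are needed.

Our one assumption is that the lattice is stable, as a harmonic analysis requires. Precisely, we assume that $H_0\ge0$, that $g$ is its only zero mode, and that the coefficient $l^2$ in (10) below is positive.

**Identities.** Define the translation modes $t_L=-[D_T\psi_0]/B$ and $t_T=[D_L\psi_0]/B$. Apply $D_j$ to the static equation and use $[D_L,D_T]=-iB$. This gives the first of the following relations, and (4) gives the second:

$$H_0t_j=-2[iD_j\psi_0]\quad(j=L,T),\qquad Hg=iqS_L . \tag{7}$$

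Put $K=\overline{|D\psi_0|^2}$. The sixfold symmetry and the same commutator give

$$\langle t_i,t_j\rangle=\frac{K}{B^2}\delta_{ij},\qquad \langle t_T,It_L\rangle=-\langle t_L,It_T\rangle=\frac\rho B,\qquad \langle t_L,H_0t_L\rangle=2\rho . \tag{8}$$

The last equality uses $H_0t_L=-2BIt_T$. The vortex flow tensor is $\sigma^f_{ij}=\langle t_i,\Gamma t_j\rangle$. It has diagonal part $\gamma K/B^2$, Hall part $\gamma'\rho/B$, and no $z$ components.

**Symmetries.** The rotation $[f]\to[e^{-i\pi/3}f({\cal R}{\bf r})]$ and the mirror $[f]\to[f^*(x,-y)]$ extend to unitary maps. Each carries $H$ and $qS_T$ into the same objects at the transformed wavevector. The rotation leaves $g$ and $I$ unchanged, while the mirror reverses the signs of both. The cube of the rotation, which we call parity, reverses $\bf q$ and $t_j$. In particular, $t_j$ is orthogonal to $g$ and $Ig$.

The antiunitary map that fixes every $[f]$ also reverses $\bf q$. Its product $\Theta$ with parity therefore commutes with $H$ and $I$, and satisfies $\Theta g=g$ and $\Theta S_j=-S_j$. It follows that $\langle\eta_i,\eta_j\rangle$ is real and symmetric, and that $\langle\eta_i,I\eta_j\rangle$ is real and antisymmetric.

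We shall also use the following fact. An analytic function of $\bf q$ that is invariant under the rotation and odd under the mirror vanishes on six lines through the origin. It thus equals ${\rm const}\cdot q^6\sin6\theta+O(q^8)$, where $\theta$ is the polar angle of $\bf q$.

**The soft mode.** Zero is a simple isolated eigenvalue of $H_0$. Hence the lowest eigenvalue $\epsilon$ of $H$, its projector $P$, and $R=(1-P)(H+k^2)^{-1}$ are analytic for small $\bf q$ and $k^2$. Let $e=Pg$. By (7), $g-e=iqRS_L|_{k=0}$, so that

$$e=g-iq\,t_L+O(q^2),\qquad \|e\|^2=2\rho+O(q^2),\qquad \langle e,Ie\rangle=0 . \tag{9}$$

The last product vanishes because it is imaginary ($I^\dagger=-I$) and also real ($\Theta e=e$). Further,

$$\epsilon\|e\|^2=\langle g,Hg\rangle-\langle g-e,H(g-e)\rangle=q^2\big(2\rho-\langle t_L,H_0t_L\rangle\big)+O(q^3).$$

The bracket is zero by (8), and the sixfold symmetry leaves

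$$\epsilon=l^2q^4+O(q^6). \tag{10}$$

This is the known dispersion of the shear mode [9], with $C_{66}=2\rho B^2l^2$.

The function $q\langle e,S_T\rangle$ is imaginary, analytic, rotation invariant and odd under the mirror. Hence $PS_T=-i\nu e$, with $\nu=cq^5\sin6\theta+O(q^7)$ and $c$ a real constant. By (5) and (7), $PS_L=-i(\epsilon/q)e$ and $PS_z=-ike$. We thus have the exact decomposition

$$\eta_j=-i\,d_j\,e+h_j,\qquad h_j=RS_j,\qquad (d_L,d_T,d_z)=\frac{(\epsilon/q,\ \nu,\ k)}{k^2+\epsilon}. \tag{11}$$

All singular dependence on the wavevector lies in $d_j$.

At fixed $L$ and $T$, the vectors $h_j$ are analytic in $q$ and $k$. At the origin $h_L=t_L$ and $h_T=t_T$, while $h_z=-ikR(g-e)=O(kq)$. By parity, the products among $h_L$ and $h_T$ are even in $q$. The mirror argument applies to $\langle e,IRHg\rangle$ and to $\langle e,IRg\rangle$. Consequently

$$\langle h_i,\Gamma h_j\rangle=\sigma^f_{ij}+O(q^2+k^2),\qquad \langle e,Ih_L\rangle=O(q^5),\qquad \langle e,Ih_z\rangle=O(kq^6). \tag{12}$$

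**Coupling to compression.** It remains to find $\langle e,Ih_T\rangle$, which is imaginary, odd in $q$, and analytic in $k^2$. From (4) and (7), $S_T=(H+2iq{\cal D}_L-q^2)t_T$. At $k=0$ this gives

$$h_T=(1-P)t_T+\frac{2iq}{B}H_0^{-1}[D_L^2\psi_0]+O(q^2),$$

where $H_0$ is inverted on the complement of $g$. Let $y=H_0^{-1}[\psi_0]$. Using (8), (9) and $\langle g,IX\rangle=\langle[\psi_0],X\rangle$, we find

$$\langle e,Ih_T\rangle=\frac{iq}{B}\Big(-\rho+2\langle y,[D_L^2\psi_0]\rangle\Big)+O(q^3). \tag{13}$$

By the implicit function theorem, $\psi_0$ lies on a smooth branch in $\alpha$. Differentiating the static equation shows that $y=[\partial_\alpha\psi_0]$, so $\langle y,[\psi_0]\rangle=\partial\rho/\partial\alpha$. The scaling $\psi({\bf r})\to s\psi(s{\bf r})$, $(\alpha,B)\to s^2(\alpha,B)$ makes $\rho$ homogeneous of degree one:

$$\rho=\alpha\frac{\partial\rho}{\partial\alpha}+B\frac{\partial\rho}{\partial B}. \tag{14}$$

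A quadratic form in $L$ with sixfold symmetry is isotropic, so $2D_L^2$ in (13) may be replaced by $D^2$. The static equation gives $H_0[\psi_0]=2[|\psi_0|^2\psi_0]$, and hence $[D^2\psi_0]=\frac12H_0[\psi_0]-\alpha[\psi_0]$. Therefore

$$2\langle y,[D_L^2\psi_0]\rangle=\rho-\alpha\frac{\partial\rho}{\partial\alpha}=B\frac{\partial\rho}{\partial B}, \tag{15}$$

and we arrive at

$$\langle e,Ih_T\rangle=iq\Big(\frac{\partial\rho}{\partial B}-\frac\rho B+O(q^2+k^2)\Big). \tag{16}$$

The term $\partial\rho/\partial B$ expresses the change of the condensate when the vortices are compressed. It is absent from the action of [3].

## 3. Nonlocal Conductivities

**The vortex lattice.** Insert (11) into (6) and use (9), (12) and (16). Since $d_L=O(q^{-1})$, $d_T=O(q)$ and $d_z=O(q^{-2})$, the last two products in (12) contribute only $O(q^3)$. The result is

$$\sigma_{ij}=\sigma^f_{ij}+2\gamma\rho\,d_id_j+\gamma'\Big(\frac{\partial\rho}{\partial B}-\frac\rho B\Big)\,q\,(\delta_{iT}d_j-d_i\delta_{jT}). \tag{17}$$

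The tensor $\sigma^f_{ij}$ and the two constant coefficients have corrections $O(q^2+k^2)$, uniformly in the ratio $k/q$. The antisymmetric $TL$ part of (17) is the first statement in (2).

To prove the second statement, apply the Schwarz inequality for the positive operator $H_0$:

$$\frac{\partial\rho}{\partial\alpha}=\langle[\psi_0],H_0^{-1}[\psi_0]\rangle\ge\frac{\|[\psi_0]\|^4}{\langle[\psi_0],H_0[\psi_0]\rangle}=\frac1{\beta_A(B)} .$$

The static equation gives $\alpha\rho=K+\beta_A\rho^2$. Also $K\ge B\rho$, because $B$ is the lowest eigenvalue of $-D^2$. Then (14) yields

$$\frac{\partial\rho}{\partial B}\le\frac1B\Big(\rho-\frac{\alpha}{\beta_A}\Big)=-\frac{K}{B\rho\beta_A}\le-\frac1{\beta_A}. \tag{18}$$

Thus, for $\gamma'\ne0$, the Hall conductivities at $|k|\ll lq^2$ and at $|k|\gg lq^2$ have *opposite signs in every field*. At long wavelengths the sign changes on the paraboloid

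$$|k|=lq^2\sqrt{-\partial\ln\rho/\partial\ln B}. \tag{19}$$

Eq. (17) contains two further effects. One is a Hall conductivity between the $T$ and $z$ directions, proportional to $qk/(k^2+l^2q^4)$, which grows as $1/q$ on $k=lq^2$. The other is a symmetric part of $\sigma_{LT}$, which tends to $2\gamma\rho\,(c/l^2)\sin6\theta$ at $k=0$. It is not a Hall effect, and it vanishes when $\bf q$ lies on a mirror line.

At $k=0$ no expansion is needed. Wherever $H$ is invertible, (7) gives $\eta_L=g/iq$. A unit transverse disturbance changes the flux density by $iq$ and the mean squared order parameter by $\langle[\psi_0],\eta_T\rangle$. Let $\rho_B({\bf q})=\delta\rho_{\bf q}/\delta B_{\bf q}$ denote the ratio of these static changes. Then (6) gives exactly

$$\sigma_{LL}=\frac{2\gamma\rho}{q^2},\qquad \sigma_H=\gamma'\rho_B({\bf q}),\qquad \sigma_{TT}\ge\frac{\gamma q^2\rho_B^2}{2\rho}, \tag{20}$$

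the last by the Schwarz inequality. So the first of eqs. (1) is exact, and a Středa formula holds although $|\psi|^2$ is not conserved.

As an independent check, we evaluate $\rho_B$ to leading order in $H_{c2}-B$ with Eilenberger's lowest LL modes [10]. Let $e^{-q^2/4B}\psi_{\bf q}$ be the lowest LL part of $e^{i{\bf q\cdot r}}\psi_0$. In the basis $(\psi_{\bf q},0)$, $(0,\psi^*_{-\bf q})$,

$$H=\rho\begin{pmatrix}u_1&u_2\\u_2^*&u_1\end{pmatrix},\qquad u_1=\frac{2\overline{|\psi_0\psi_{\bf q}|^2}}{\rho^2}-\beta_A,\qquad u_2=\frac{\overline{\psi_0^2\psi_{\bf q}^*\psi_{-\bf q}^*}}{\rho^2}.$$

We have $-D^2=\Pi^\dagger\Pi+{\rm curl}\,A$, where $\Pi=D_x+iD_y$ annihilates the lowest LL. The projection of $S_T$ is therefore $-iq\,e^{-q^2/4B}(1,1)$. Inverting the matrix gives

$$\sigma_H({\bf q},0)=-2\gamma' e^{-q^2/2B}\,\frac{u_1-{\rm Re}\,u_2}{u_1^2-|u_2|^2}. \tag{21}$$

On a mirror line $u_2$ is real, and $u_1,u_2\to\beta_A$ as $q\to0$. Then (21) tends to $-\gamma'/\beta_A\simeq-0.86\gamma'$. This agrees with (2) and Abrikosov's $\rho=(H_{c2}-B)/\beta_A$, and shows that (18) is sharp.

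The Hall conductivity predicted to vanish thus exceeds the vortex flow value in magnitude by the factor $B/(H_{c2}-B)$ near $H_{c2}$. By (20), $\sigma_{TT}$ at fixed small $q\neq0$ also departs from its vortex flow value there, growing at least as $(H_{c2}-B)^{-1}$.

**Arbitrary temperature and pinning.** We now drop the harmonic approximation. Put the model on a finite periodic grid with gauge invariant couplings, and let $\int$ denote the sum over sites. Pinning and layering are included by allowing $\alpha$ and the positive gradient and quartic coefficients to vary in space. We add to (3) a noise of strength $2\gamma/\beta$, where $\beta$ is the inverse temperature.

On configuration space we use the scalar product $(u,v)=2{\rm Re}\int u^*v$, so that ${\rm grad}=\delta/\delta\psi^*$. With $\Gamma=\gamma+i\gamma'$, the Fokker-Planck equation is

$$\partial_t{\cal P}={\rm div}\big({\cal P}\,\Gamma^{-1}{\rm grad}(F+\beta^{-1}\ln{\cal P})\big).$$

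Its equilibrium is $\mu\propto e^{-\beta F}$. From here on, $\langle f\rangle$ is the average with $\mu$, and $\langle u,v\rangle$ is the average of $(u,v)$. The derivative with respect to $A$ along a real field $b({\bf r})$ is written $\partial_b$.

For a slow disturbance $s(t)b$, put ${\cal P}=\mu(1-\beta\dot s\,\phi_b)$ with the instantaneous $\mu$. In the dc limit the equation becomes $\partial_b\mu+{\rm div}(\mu v_b)=0$, where $v_b=\Gamma^{-1}{\rm grad}\,\phi_b$. Equivalently,

$$\Gamma v_b={\rm grad}\,\phi_b,\qquad \langle{\rm grad}f,v_b\rangle=\partial_b\langle f\rangle\quad\text{for all }f(\psi). \tag{22}$$

Since $F$ is a uniformly convex function plus a bounded one, $\mu$ obeys a Poincaré inequality. As $\gamma>0$, the Lax-Milgram lemma then gives a unique solution of (22) with $\langle\phi_b\rangle=0$.

The current along a field $a$ is $J_a=-\partial_aF$, and $\partial_a\mu=\beta\mu(J_a-\langle J_a\rangle)$. The electric field is $-\dot s\,b$. Hence the conductivity is

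$$\sigma(a,b)=\beta\langle J_a\phi_b\rangle=\langle v_a,{\rm grad}\,\phi_b\rangle=\langle v_a,\Gamma v_b\rangle . \tag{23}$$

This is the counterpart of (6). For real $\Gamma$ it is the known identification of the friction tensor with the optimal transport metric [11]. The new step is to combine it with gauge invariance for complex $\Gamma$.

Let $a=\nabla\lambda$ and $w=i\lambda\psi$. Gauge invariance of $\mu$ gives $\partial_a\langle f\rangle=\langle{\rm grad}f,w\rangle$. So $r=w-v_a$ is orthogonal to every gradient. Both $\Gamma v_a$ and $iw=-{\rm grad}\int\lambda|\psi|^2$ are gradients, and $\langle r,ir\rangle=0$. Therefore

$$0=\langle r,\Gamma v_a\rangle=\gamma\langle r,v_a\rangle+\gamma'\langle r,iw-ir\rangle=\gamma\langle r,v_a\rangle .$$

It follows that

$$\sigma(\nabla\lambda,\nabla\lambda)=\gamma\|v_a\|^2=2\gamma\int\lambda^2\langle|\psi|^2\rangle-\gamma\|r\|^2 . \tag{24}$$

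In a volume $V$, choose $\lambda=\sqrt{2/V}\,q^{-1}\sin qx$ and $b=\sqrt{2/V}\,\hat y\cos qx$. Then $a$ and $b$ are normalized longitudinal and transverse waves [12], and

$$\sigma_{LL}=\gamma\|v_a\|^2,\qquad\sigma_{TT}=\gamma\|v_b\|^2,\qquad\sigma_H=\gamma'\langle v_b,iv_a\rangle,\qquad\|w\|^2=2\rho/q^2 .$$

Here $\rho$ is the exact thermal average. Eq. (24) and the Schwarz inequality give

$$p\equiv\frac{q^2\sigma_{LL}}{2\gamma\rho}\le1,\qquad \sigma_H^2\le\Big(\frac{\gamma'}{\gamma}\Big)^2\sigma_{LL}\,\sigma_{TT}. \tag{25}$$

Since ${\rm curl}\,b=-q^2\lambda$, eq. (22) with $f=\int\lambda|\psi|^2$ gives $\langle v_b,iw\rangle=\rho_B({\bf q})$, now the exact equilibrium response. Hence, at any temperature,

$$\sigma_{TT}\ge\frac{\gamma q^2\rho_B^2}{2\rho}. \tag{26}$$

Because $\langle r,v_a\rangle=0$, we have $\langle w,v_a\rangle=p\|w\|^2$. The vectors $iw$ and $i(v_a-pw)$ are therefore orthogonal, and the second has squared norm $p(1-p)\|w\|^2$. Bessel's inequality for $v_b$ with respect to this pair reads

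$$\big(\sigma_H-p\,\gamma'\rho_B\big)^2\le\gamma'^2\,p(1-p)\Big(\frac{2\rho\,\sigma_{TT}}{\gamma q^2}-\rho_B^2\Big). \tag{27}$$

Whenever $\sigma_{LL}$ approaches $2\gamma\rho/q^2$ at fixed $q$, with $\rho\,\sigma_{TT}$ bounded, $\sigma_H$ must approach $\gamma'\rho_B$. This holds in a liquid, a hexatic or a pinned state alike. The liquid formulae of [3] amount to $\sigma_H=(1-p)\gamma'\rho/B$, with $p\to1$ at fixed $\sigma_{TT}$ as the viscosity grows. They violate (27) at large viscosity unless $\rho_B=0$.

Finally, $\sigma_{LL}$ can be bounded from below by static quantities. Let $g_m$ be the eigenvalues of the equal-time correlation matrix $G=\langle\psi\psi^\dagger\rangle$, and work in its eigenbasis. In (22) take $f=\psi^\dagger N\psi$ with $N_{mn}=(\partial_aG)_{mn}/(g_m+g_n)$. Both $\partial_a\langle f\rangle$ and $\|{\rm grad}f\|^2$ then equal $\sum|(\partial_aG)_{mn}|^2/(g_m+g_n)$. With $\partial_aG=i[\lambda,G]$, the Schwarz inequality and (24) give

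$$\gamma\sum_{m,n}\frac{(g_m-g_n)^2}{g_m+g_n}|\lambda_{mn}|^2\le\sigma_{LL}\le\gamma\sum_{m,n}(g_m+g_n)|\lambda_{mn}|^2=\frac{2\gamma\rho}{q^2}. \tag{28}$$

The lower bound is an infinitesimal form of Gelbrich's inequality [13]. Suppose that $F$ has a nonzero minimizer $\psi_0$, unique up to its phase, with $\int\lambda|\psi_0|^2=0$. Then $G\to\psi_0\psi_0^\dagger$ on cooling, and the two bounds coincide in the limit. So the bound $p\le1$ cannot be improved.

## 4. Comments and Conclusion

The $k=0$ limit of (2) has a simple interpretation. A static potential $\Phi$ shifts $\alpha$ by $\gamma'\Phi$. This modulates the magnetization $M$, and the Maxwell relation $\partial M/\partial\alpha=\partial\rho/\partial B$ turns ${\rm curl}\,M$ into the current $J_T=\gamma'(\partial\rho/\partial B)E_L$. The reversed Hall current is thus a magnetization current driven by the electric field. A coupling between the density and the field also appears in the nondissipative lowest LL theory of Moroz and Son [14].

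We can also see why a London treatment misses the effect. The usual logarithmic estimate in low fields is $\rho\simeq\alpha-(B/2)\ln(\alpha/B)$. The new term is then small compared with $\gamma'\rho/B$, although it is not zero. It dominates near $H_{c2}$. A vanishing nonlocal Hall conductivity, proposed in [3] as a test for positional or hexatic order, is therefore not a valid criterion in general.

Eq. (24) holds for any direction of the wavevector. A viscous form $\sigma_0+Sq^2$ for the longitudinal conductivity [1] can thus hold only while $Sq^4\le2\gamma\rho$, however slow vortex cutting may be. This does not bound $\sigma_{xx}(q=0,k)$, which is a transverse response, so the question of a large tilt viscosity in the liquid remains open.

The limits of our results are as follows. Eqs. (17)–(21) belong to the harmonic theory of a stable lattice, and the sign of $\partial\rho/\partial B$ has been proved only there. Eqs. (25)–(28) need no such assumption, but $\rho$ in them includes short wavelength fluctuations and depends on the cutoff. As in [3], magnetic screening and the backflow of normal current are not included.

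In conclusion, the long wavelength conductivity tensor of the vortex lattice has been derived from TDGL with all Landau levels. Its Hall part passes from the vortex flow value $\gamma'\rho/B$ to the oppositely signed value $\gamma'\partial\rho/\partial B$ as the nonlocality along the field is removed. At any temperature and with any pinning, the longitudinal conductivity is at most $2\gamma\rho/q^2$, and (27) ties the approach to this limit to a Středa formula for the Hall conductivity.

---

[1] M. C. Marchetti and D. R. Nelson, Phys. Rev. B **42**, 9938 (1990); D. A. Huse and S. N. Majumdar, Phys. Rev. Lett. **71**, 2473 (1993).

[2] C.-Y. Mou, R. Wortis, A. T. Dorsey, and D. A. Huse, Phys. Rev. B **51**, 6575 (1995), arXiv:cond-mat/9411014.

[3] R. Ikeda, *Hydrodynamics and Nonlocal Conductivities in Vortex States*, arXiv:cond-mat/9502108; extended version, arXiv:cond-mat/9507106. See eqs. (4), (11) and (12) there.

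[4] R. J. Troy and A. T. Dorsey, arXiv:cond-mat/9207017; D. Li, A. M. Malkin, and B. Rosenstein, arXiv:cond-mat/0411097; R. Ikeda and Y. Yokota, arXiv:2510.22315.

[5] S. Moroz, C. Hoyos, C. Benzoni, and D. T. Son, SciPost Phys. **5**, 039 (2018), sec. III B of arXiv:1803.10934.

[6] P. Středa, J. Phys. C **15**, L717 (1982).

[7] A. Auerbach and D. P. Arovas, arXiv:1912.10062. The order of limits is discussed in their Appendix A.

[8] T. Blum and M. A. Moore, arXiv:cond-mat/9412077; R. Wortis and D. A. Huse, arXiv:cond-mat/9604186.

[9] R. Ikeda, T. Ohmi, and T. Tsuneto, J. Phys. Soc. Jpn. **61**, 254 (1992); M. A. Moore, Phys. Rev. B **45**, 7336 (1992).

[10] G. Eilenberger, Phys. Rev. **164**, 628 (1967).

[11] A. Zhong and M. R. DeWeese, arXiv:2404.01286.

[12] On a grid of unit spacing we take $0<q<\pi$, and factors of $q$ outside the sine and cosine stand for $2\sin(q/2)$. In an inhomogeneous sample, $\rho$ means $q^2\int\lambda^2\langle|\psi|^2\rangle$ and $\rho_B$ means $-\partial_b\int\lambda\langle|\psi|^2\rangle$. The orthogonality relations hold for each sample, so a disorder average may also be included in the scalar product.

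[13] M. Gelbrich, Math. Nachr. **147**, 185 (1990).

[14] S. Moroz and D. T. Son, Phys. Rev. Lett. **122**, 235301 (2019), arXiv:1901.06088.
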